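# Computing Robinson-Foulds Distances Between Tree-Child Networks of Unbounded Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give algorithms for the two contraction-based extensions of the Robinson-Foulds distance to phylogenetic networks, with no restriction on level or treewidth. We show that a maximum common contraction of two binary networks can be found in time $2^{O(k+\omega)}n^{O(1)}$. Here $k$ is the number of contractions, and $\omega$ is the number of nodes violating the tree-child condition in one of the networks. In particular, the problem is fixed-parameter tractable in $k$ as soon as one network is tree-child. Neither parameter can be dropped. The problem is NP-hard on binary tree-child networks of constant scanwidth, where our dependence on $k$ is optimal under the Exponential-Time Hypothesis. On general binary networks, it is W[1]-hard in $k$ to approximate within any constant factor. Both lower bounds also apply to the contraction-expansion distance. For this metric, we give a polynomial-time $O(\log n)$-approximation on binary networks of which one is tree-child.

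## 1 Introduction

Two reconstructions of the same evolutionary history rarely agree, and one needs to measure how far apart they are and to see what they share. For trees, the distance of Robinson and Foulds [20] does both. It counts the edge contractions and expansions that separate two trees, and it comes with their largest common contraction.

Marchand, Tahiri, Golpaigani Fard, Tremblay-Savard and Lafond [17] extended these operations to phylogenetic networks, where they give rise to two different measures. The *contraction-expansion distance* $d_{\mathrm{CE}}$ counts operations of both kinds and is a metric. The measure $\delta_{\mathrm{MCC}}$ counts the contractions needed to reach a *maximum common contraction*. They proved that $\delta_{\mathrm{MCC}}$ is NP-hard on networks of degree at most 10, and computed it in polynomial time on weakly galled trees, whose cycles share no edge. They asked about binary networks, and about parameters including treewidth, scanwidth and the number of contractions. They gave no algorithm for $d_{\mathrm{CE}}$, and we are not aware of a later one.

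Tree-child networks [8] are a natural next target. They are among the most studied classes, and their cycles may overlap without limit. The $\mu$-distance [8] is computable in polynomial time on this class, but it does not count edit operations or provide a common network. Results on operational distances are more limited. The subnet prune and regraft distance is fixed-parameter tractable between a tree and a network [14], and between tree-child networks it can be bounded through agreement forests [13]. Agreement subnetworks under cherry reductions have been computed for level-1 networks [16].

In this work, we prove that a maximum common contraction of two binary networks can be found in time $2^{O(\delta_{\mathrm{MCC}}+\omega)}n^{O(1)}$ (Theorem 8). The parameter $\omega$ counts the *omnians* of one of the networks, and it is zero if that network is tree-child. If one network is tree-child, we also compute in polynomial time a sequence of $O(\log n)\cdot d_{\mathrm{CE}}$ contractions and expansions between the two (Theorem 13). Two reductions delimit these results. Both measures are NP-hard on binary tree-child networks of constant scanwidth and treewidth, and the Exponential-Time Hypothesis (ETH) excludes time $2^{o(k)}n^{O(1)}$ (Theorem 2). On general binary networks, both are W[1]-hard to approximate within any constant factor (Theorem 3). This answers the questions of [17] on binary networks, treewidth, scanwidth and the number of contractions.

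The main difficulty is that internal nodes carry no labels, so we do not know where two networks differ. We compute, once and in polynomial time, a correspondence between their nodes that nearly agrees with *every* cheap solution. The only large-scale ambiguity comes from *ladders*, which are pairs of paths with the same reticulation children. An exchange argument then moves all contractions of an optimal solution to places that can be enumerated.

**Related works outside of phylogenetics.** Zelinka [22] defined a contraction distance between undirected graphs, and our Proposition 1 is a rooted analogue of its triangle inequality. Without labels, contractibility is NP-hard already for trees [19]. Lafond and Marchand [15] and Mathur and Tale [18] studied graphs in which every vertex has a unique label. There, contractibility is W[1]-hard in the number of contractions, and fixed-parameter tractable once the degeneracy is added to the parameter. In that setting the correspondence between vertices is part of the input, and there is no acyclicity constraint.

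## 2 Contractions and matches

### 2.1 Preliminaries

A *network* on $X$ is a directed acyclic graph without parallel edges and with a single root, whose sinks (the *leaves*) have in-degree 1 and are bijectively labelled by $X$. Isomorphisms must fix the leaves. Neighbors, distances and connectivity ignore edge directions.

A network is *binary* if the root has two children, and every other internal node is a *tree node* (one parent, two children) or a *reticulation* (two parents, one child). We count the root as a tree node. A *tree child* is a child that is not a reticulation. An *omnian* [12] is an internal node without a tree child, and a network is *tree-child* if it has no omnian. The number of omnians is also the number of leaves one must add to make a network tree-child [11].

A *contraction* merges the ends of an edge, discarding the loop and duplicate edges. An *expansion* is the inverse operation: it replaces a node by an edge and gives each former neighbor to one or both ends. An operation is *admissible* if its result is a network on $X$. Following [17], $d_{\mathrm{CE}}(\mathcal N_1,\mathcal N_2)$ is the least number of admissible operations turning $\mathcal N_1$ into a network isomorphic to $\mathcal N_2$. Likewise, $\delta_{\mathrm{MCC}}(\mathcal N_1,\mathcal N_2)$ is the least total number of admissible contractions, applied to both networks, that makes them isomorphic.

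Our inputs are binary networks $\mathcal N_1,\mathcal N_2$ on $X$, with node sets $V_1,V_2$. We let $n=|V_1|+|V_2|$, and $\omega$ is the number of omnians of $\mathcal N_1$. Intermediate networks and common contractions need not be binary. All constants hidden in $O(\cdot)$ are absolute.

### 2.2 Matches and a relaxed distance

The *quotient* of a digraph by a partition has one node per class, and an edge between two distinct classes whenever there is one, in that direction, between their members.

**Definition 1 (Match).** A *match* consists of:

1. partitions of $V_1$ and of $V_2$ into connected classes, with each leaf in a class of its own;
2. an isomorphism between the two quotients that fixes the leaves and maps the class of the root to the class of the root.

Its *cost* is the sum of $|W|-1$ over the classes $W$ of both partitions. The match is *acyclic* if the quotients are.

An acyclic quotient of this kind is a network whose root is the class of the root. It is shown in [17], in terms of witness structures, that these quotients are exactly the networks reachable by admissible contractions. Hence $\delta_{\mathrm{MCC}}$ is the minimum cost of an acyclic match. We write $\delta^*$ for the minimum cost of any match. The option of allowing cycles is raised in a remark of [17].

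**Proposition 1.** *We have $\delta^*\le d_{\mathrm{CE}}\le\delta_{\mathrm{MCC}}$.*

*Proof.* The second inequality is noted in [17]. Networks that differ by one admissible operation have a match of cost 1, so it suffices to prove the triangle inequality for $\delta^*$, on networks of any degree.

Take a match between $\mathcal N_1$ and $\mathcal N_2$ and one between $\mathcal N_2$ and $\mathcal N_3$. Let $P$ and $Q$ be the two partitions of $V_2$, and let $J$ be their join. We obtain $J$ from $P$ by merging along the $|V_2|-|Q|$ edges of spanning trees of the classes of $Q$. So $J$ has connected classes, and $|J|\ge |P|+|Q|-|V_2|$. The quotient by $J$ is a quotient of both $\mathcal N_1$ and $\mathcal N_3$ by connected classes. This gives a match of cost
$$|V_1|+|V_3|-2|J|\le (|V_1|+|V_2|-2|P|)+(|V_2|+|V_3|-2|Q|).\qquad\square$$

In a match of cost $k$, two corresponding classes are *active* unless both are singletons. There are at most $k$ active pairs, and they contain at most $3k$ nodes. All other nodes are *clean*. The match induces a bijection $\varphi$ from the clean nodes of $\mathcal N_1$ to those of $\mathcal N_2$, which preserves edges and non-edges.

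## 3 Hardness on binary networks

### 3.1 Hardness on tree-child networks of constant scanwidth

As in [17], we reduce from the following problem.

> **Set Splitting**
> **Input:** A family of $m$ three-element sets.
> **Question:** Can the elements be 2-colored so that every set has both colors?

It is NP-hard and, under ETH, has no $2^{o(m)}$-time algorithm [2, Proposition 5.1]. By listing each set twice, we assume that every element occurs at least twice. Our use of two hubs and a tight budget follows the hardness proof for Steiner Forest on bounded treewidth in [4].

Let $H$ be the graph with vertices $\alpha,\beta$ and, for each set $S$, vertices $u_S$, $v_S$ and $o_{S,x}$ for $x\in S$. Each $o_{S,x}$ is adjacent to $\alpha,\beta,u_S,v_S$. The *groups* are $\{\alpha\}\cup\{u_S\}_S$, $\{\beta\}\cup\{v_S\}_S$, and $\{o_{S,x}\}_{S\ni x}$ for each element $x$. A *grouping* is a partition of $V(H)$ into connected parts that are unions of groups.

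The vertices $o_{S,x}$ are pairwise non-adjacent, so each part of a grouping contains $\alpha$ or $\beta$. Two parts are possible exactly when the elements can be assigned to $\alpha$ or $\beta$ so that every $u_S$ and $v_S$ has a neighbor in its own part. This is the Set Splitting condition.

For each vertex of $H$, of degree $d$ say, create a directed path $t_0,z_1,t_1,\dots,z_d,t_d$. Give each $t_i$ a further child $c_i$ with two leaf children, and give $t_d$ a leaf child. The nodes $t_i,z_i,c_i$ form the *block* of the vertex. Assign the nodes $z_i$ to its incident edges. For each edge $e$ of $H$, add a reticulation $r_e$ with the two assigned nodes as parents and with a leaf child. Let $s$ be the total size of the blocks, and put
$$k=2(s+|V(H)|-4)=O(m).$$

Add a directed path starting at the root, with one node per block. Join this node to the node $t_0$ of the block by a directed path with $k$ inner nodes, called a *feed*. Add a leaf child to every node of these paths that has only one child. The result is binary and tree-child.

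Both $\mathcal N_1$ and $\mathcal N_2$ are this digraph, and they differ only in leaf labels. For each group, arrange the nodes $c_i$ of its blocks in a cyclic order. The $j$-th one has leaves $p_j,q_j$ in $\mathcal N_1$, and leaves $p_j,q_{j+1}$ in $\mathcal N_2$.

**Theorem 2.** *For each of $\delta^*$, $d_{\mathrm{CE}}$ and $\delta_{\mathrm{MCC}}$, it is NP-hard to decide whether the value is at most $k$, even for binary tree-child networks of scanwidth and treewidth $O(1)$. Under ETH, this cannot be decided in time $2^{o(k)}n^{O(1)}$.*

*Proof.* By Proposition 1, it suffices to prove the two implications below and to bound the widths.

**Splittable $\Rightarrow\delta_{\mathrm{MCC}}\le k$.** Take a grouping with two parts and a spanning tree of each part. In both networks, form one class per part, from its blocks and the nodes $r_e$ of its tree. The cost is $k$. The quotients are isomorphic, since labels were permuted only within groups. They are acyclic, since an edge leaving one of these classes enters a leaf or an unmerged $r_e$.

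**$\delta^*\le k\Rightarrow$ splittable.** In the quotient of a match, all leaves $p_j,q_j$ of a group have the same parent. So in each network, the nodes $c_i$ of a group lie in one class $W$, which then also contains their parents $t_i$.

Suppose that $W$ contains these nodes for $q$ blocks, and omits $j$ of the nodes $z_i$ of those blocks. Its intersection with the blocks has $q+j$ connected pieces. The class is too small to contain a feed together with its two ends. A node $z_i$ of another block has at most one neighbor in $W$. So the pieces are connected through nodes $r_e$, each of which joins at most two pieces. It follows that the $q$ vertices are connected in $H$, and that $|W|$ is at least the total size of their blocks plus $q-1$.

These classes thus define a grouping. If it has $p$ parts, the cost in this network is at least $s+|V(H)|-2p$. As $p\le2$, a total cost of at most $k$ forces $p=2$.

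**Width.** Let the root path serve $\alpha$, then $\beta$, then the other vertices set by set. Assign the nodes $z_i$ of $\alpha$ and $\beta$ in the same order. Start a topological order with the first two feeds and the nodes $t_0$ they lead to. Then list, for each set in turn, its five feeds and blocks, the next portions of the blocks of $\alpha$ and $\beta$, and its twelve reticulations. Root path nodes come just before their feeds, and pendant subtrees just after their parents. Only $O(1)$ edges leave any prefix of this order, which bounds both scanwidth and treewidth [5]. $\square$

### 3.2 Hardness parameterized by the number of contractions

We use the following result of Bhattacharyya et al. [6, Section 5]. For every constant $\gamma\ge1$, given a linear system over $\mathbb F_2$ and a parameter $w$, it is W[1]-hard to distinguish systems having a solution of weight at most $w$ from those having none of weight at most $\gamma w$. We encode equations by the gadgets of Cai, Fürer and Immerman [7], stretched so that few contractions cannot disturb them.

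We may assume that the matrix has no zero row or column, and that $w$ is at most the number of variables. Call the original variables *charged*. Replace each equation $x_1+\dots+x_d=\beta$ by the equations $y_{i-1}+x_i+y_i=0$ for $1\le i\le d$, with new variables. Here $y_0$ is *pinned* to $0$, $y_d$ is *pinned* to $\beta$, and the other $y_i$ are *free*.

The networks consist of *hubs* joined by long *links*. A link is a chain of diamonds, each with edges $u\to p$, $u\to q$, $p\to q$, $p\to v$ and $q\to v$, where consecutive diamonds are joined by an edge. The two ends of each link are at distance $L$. A *fork* is a tree node with two outgoing links. The hubs are as follows.

- **Root hub.** This is a directed path with one node per variable $y$. The other child of that node is a fork linked to the hubs $y^0$ and $y^1$. The last node also has a leaf child.
- **Variable hub $y^i$.** This is a directed path, entered at its first node, with one node per equation $e$ containing $y$. The other child of that node is a fork linked to the two hubs $(e,\xi)$ with $\xi_y=i$. The last node also has a link to a terminal hub.
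- **Equation hub $(e,\xi)$,** for each of the four assignments $\xi$ satisfying $e$. One reticulation receives the links of the first two variables. Its child receives the link of the third, and is linked to the terminal hub of $e$.
- **Terminal hub of $e$.** Two reticulations each receive the two links with a given first coordinate of $\xi$. They have a common child, which has a leaf child.
- **Terminal hubs of $y$.** If $y$ is free, a reticulation with a leaf child receives both links. If $y$ is pinned, the links end in two separate leaves. If $y$ is charged, the link from $y^i$ ends in a node $a^i$ with a leaf child, and $a^0,a^1$ have a common child $r$ with a leaf child.

This defines the binary network $\mathcal N_1$. We obtain $\mathcal N_2$ by exchanging the two leaf labels of each variable pinned to 1.

**Theorem 3.** *For every constant $\gamma\ge1$, given binary networks and a parameter $k$, it is W[1]-hard to distinguish $\delta_{\mathrm{MCC}}\le k$ from $\delta^*>\gamma k$. Hence, unless FPT = W[1], neither $\delta_{\mathrm{MCC}}$ nor $d_{\mathrm{CE}}$ has a fixed-parameter constant-factor approximation on binary networks.*

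*Proof.* Start from the gap $4\gamma$, and put $k=4w$ and $K=\gamma k$. Let $\varepsilon$ be $K$ plus the largest diameter of a hub. Choose $L=\Theta(\varepsilon)$ with a sufficiently large constant.

**From a solution to a match.** Extend a solution $z$ of weight at most $w$ to the new variables. In both networks, merge $\{a^0,a^1,r\}$ for each charged $y$ with $z_y=1$. This is acyclic and costs at most $4w$. The map $y^i\mapsto y^{i+z_y}$, $(e,\xi)\mapsto(e,\xi+z|_e)$ extends to an isomorphism of the quotients.

**From a match to a solution.** Take a match of cost at most $K$, and let $f$ send each node of $\mathcal N_1$ to a node of the corresponding class. Contracting an edge decreases a distance by at most one, so $f$ changes distances by at most $K$. It also fixes the leaves.

A node $u$ of a variable or equation hub is at distance $L+O(\varepsilon)$ from a leaf of its terminal hub. So $f(u)$ lies within $O(\varepsilon)$ of a hub that is linked, in $\mathcal N_2$, to the terminal hub with this leaf. Thus $f$ sends a chosen node of $y^0$ near some $y^{z_y}$, and this defines an assignment $z$ that respects the pinned values. Likewise, $f$ sends a chosen node of $(e,0)$ near some $(e,\xi)$. Linked hubs are at distance $L+O(\varepsilon)$, while other pairs of hubs are at distance at least $2L$. Hence $\xi=z|_e$, and $z$ satisfies every equation.

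Let $y$ be charged with $z_y=1$, and suppose that its node $a^0$ is clean. Its leaf forces $\varphi(a^0)=a^0$, so the classes of its parent $p$ in the two networks correspond. After deleting $a^0$ from both networks, the match still preserves distances up to $K$. In $\mathcal N_1-a^0$, the chosen node $u$ of $y^0$ is at distance $L+O(\varepsilon)$ from $p$. In $\mathcal N_2-a^0$, a path from $p$ to $f(u)$ must go to $y^0$ and then get near $y^1$, so its length is at least $3L-O(\varepsilon)$. This is a contradiction.

Thus each such $a^0$ is in an active class. These classes are distinct, because the nodes are far apart. At most $K$ charged variables therefore have value 1. $\square$

## 4 On omnians, ladders, and alignments

We now turn to algorithms. When discussing a match of cost $k$, we write $\kappa=k+\omega$. The matches of this section need not be acyclic.

**Ladders.** A *rung* of $\mathcal N_1$ consists of a reticulation and its two parents, provided that neither parent is an omnian. The parents are the *side nodes* of the rung, and we write $\bar v$ for the side node other than $v$. A side node is a tree node with exactly one tree child, so distinct rungs are disjoint.

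A rung *follows* another if its side nodes are the tree children of the side nodes of the other. The rungs are thereby partitioned into maximal sequences, called *ladders*. We write the rungs of a ladder as $(a_i,b_i,r_i)$, so that its two *sides* $a_1\to a_2\to\cdots$ and $b_1\to b_2\to\cdots$ are paths. Exchanging $a_i$ with $b_i$ throughout an interval of rungs preserves all edges, except at the two ends of the interval.

**An approximate isomorphism.** The *tree component* [10] of a reticulation consists of the nodes it reaches without entering another reticulation. Distinct tree components are disjoint. We compute a map $\psi:V_1\to V_2$ in three steps.

1. For each reticulation $r$ of $\mathcal N_1$, let $\lambda(r)$ be the reticulation of $\mathcal N_2$ whose tree component has the same non-empty set of leaves. If there is none, let $\lambda(r)$ be any internal node.
2. Consider the maps $V_1\to V_2$ that fix the leaves, equal $\lambda$ on reticulations, and send tree nodes to internal nodes. Such a map *breaks* an edge if it does not send it to an edge of the same direction. Let $\psi_0$ be one that breaks as few edges as possible.
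3. For each rung $(a_i,b_i,r_i)$ such that $\psi_0(r_i)$ has two parents, one of which is $\psi_0(a_i)$, let $\psi(b_i)$ be the other parent. Elsewhere, let $\psi=\psi_0$.

The tree nodes induce a forest, so Step 2 is solved in polynomial time by the dynamic program for small parsimony [21].

**Lemma 4.** *For every match of cost $k$, there are a set $B\subseteq V_1$ of size $O(\kappa)$ and $O(\kappa)$ disjoint intervals of ladders, avoiding $B$, with the following properties.*

- *Each rung is contained in $B$ or disjoint from $B$.*
- *Each $v\notin B$ is clean, and so are its neighbors.*
- *For $v\notin B$, we have $\psi(v)=\varphi(\bar v)$ if $v$ is a side node in one of the intervals, and $\psi(v)=\varphi(v)$ otherwise.*

*Proof.* Call a node of $\mathcal N_1$ *calm* if it and its neighbors are clean. All but $O(k)$ nodes are calm. If $v$ is calm, then $\varphi$ maps its parents and children bijectively to those of $\varphi(v)$.

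**Step 1 makes few errors.** Suppose that the tree component of $r$ has no omnian, and that its nodes and their children are calm. Then it contains a leaf, and $\varphi$ maps it onto the tree component of $\varphi(r)$. So $\lambda(r)=\varphi(r)$. A single node can spoil this assumption for at most three components. Hence $\lambda$ agrees with $\varphi$ on all but $O(\kappa)$ reticulations.

**Step 2 errs only along ladders.** Any candidate map that equals $\varphi$ on the clean tree nodes breaks $O(\kappa)$ edges, and therefore so does $\psi_0$. Call a node *bad* if it is not calm, is an omnian, is an end of an edge broken by $\psi_0$, or is a reticulation on which $\lambda$ and $\varphi$ disagree. Let $Y$ be the set of nodes within distance 2 of a bad node, so that $|Y|=O(\kappa)$. Let
$$D=\{v\notin Y:\psi_0(v)\ne\varphi(v)\}.$$
This set consists of tree nodes, each having a tree child.

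Let $c$ be a tree child of $v\in D$. If $\psi_0(c)=\varphi(c)$, then $\psi_0(v)$ is a parent of $\varphi(c)$. But the only parent of $\varphi(c)$ is $\varphi(v)$. Hence $c\in D\cup Y$. The edges from $D$ to tree children thus form a forest whose sinks lie in $Y$. So at most $|Y|$ nodes of $D$ have two tree children, and the rest of $D$ splits into at most $2|Y|$ directed paths.

A node $v$ on such a path has a reticulation child $r$. Neither parent of $r$ is bad, so $v$ is a side node. The node $\psi_0(v)$ is a parent of $\varphi(r)$ other than $\varphi(v)$, and so it equals $\varphi(\bar v)$. If $v\to w$ is an edge of the path, it is not broken. Hence $\varphi(\bar v)\to\varphi(\bar w)$ is an edge of $\mathcal N_2$, and $\bar v\to\bar w$ is an edge of $\mathcal N_1$. Each path therefore runs along one side of one ladder.

**Step 3 treats both sides alike.** Let $B$ consist of $Y$, the nodes of $D$ with two tree children, and all rungs meeting these nodes. On a rung outside $B$, we have $\psi(r_i)=\varphi(r_i)$, and Step 3 sends $a_i$ and $b_i$ to the two parents of this node. So $\psi$ agrees with $\varphi$ on the rung if $a_i\notin D$, and exchanges the two images if $a_i\in D$. Rungs of the second kind form $O(\kappa)$ intervals. A node outside $B$ and in no rung is not in $D$. $\square$

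**The alignment.** Call an internal node $v$ of $\mathcal N_1$ *faithful* if it is the only preimage of $\psi(v)$, and $\psi$ maps its parents and children bijectively to those of $\psi(v)$. Let $C$ consist of the faithful nodes and the leaves. From now on, we identify each $v\in C$ with $\psi(v)$. By the definition of faithfulness,

> (A) the two networks induce the same digraph on $C$, and each node of $C$ has the same in-degree and out-degree in both.

Let $U=\mathcal N_1\cup\mathcal N_2$, which has maximum degree at most 6, and let $Z=V(U)\setminus C$. None of this depends on a match.

Given a match, a rung contained in $C$ and made of clean nodes is *straight* if $\varphi$ fixes its three nodes. It is *crossed* if $\varphi$ fixes its reticulation and exchanges its side nodes. We call this the *state* of the rung. A node of $U$ is *steady* if it is in a straight or crossed rung, or if it is a clean node of $C$ that is fixed by $\varphi$ and is in no rung. Other nodes are *disturbed*.

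Note that $\varphi$ is an involution on the steady nodes, so they are clean in both networks. All leaves are steady, and all nodes of $Z$ are disturbed.

**Proposition 5.** *Every match of cost $k$ has $O(k+\omega)$ disturbed nodes. In particular, $|Z|=O(\delta^*+\omega)$.*

*Proof.* Apply Lemma 4, and let $\mu$ be the permutation exchanging the side nodes of each rung in the intervals. Outside $B$, we have $\psi=\varphi\circ\mu$, which is injective. So at most $2|B|$ nodes share their image with another node.

Let $v$ be at distance more than 1 from $B$ and from the end rungs of the intervals. Then $\mu$ maps the parents and children of $v$ bijectively to those of $\mu(v)$, and $\mu(v)$ is calm. So $\psi$ maps them bijectively to those of $\psi(v)$. This proves $|V_1\setminus C|=O(\kappa)$. Since $|V_2|\le|V_1|+k$, also $|V_2\setminus C|=O(\kappa)$.

Finally, by Lemma 4, a node of $C\setminus B$ is steady unless it is in a rung that meets $Z$. $\square$

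## 5 A fixed-parameter algorithm for maximum common contractions

It is not enough to search near $Z$. By merging one rung in both networks, at cost 4, a match can change from straight to crossed anywhere along a ladder. It might also try to obtain this change more cheaply, by combining it with contractions below the reticulations of the ladder. We show that nothing is gained in this way, and that each change can be moved to a predictable place without creating a cycle.

**Lemma 6.** *Let $v\to w$ be an edge between side nodes of steady rungs. Then both rungs are straight, or both are crossed and the rung of $w$ follows that of $v$.*

*Proof.* By (A), $\varphi(v)\to\varphi(w)$ is an edge of $\mathcal N_1$. If only the rung of $v$ is crossed, then the tree node $w$ has parents $v$ and $\bar v$. If only the rung of $w$ is crossed, then $v$ has tree children $w$ and $\bar w$. Both are impossible. If both rungs are crossed, then $\bar v\to\bar w$ is an edge. $\square$

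**Anchored sets.** Distances are now measured in $U$. A ladder *touches* a set $R$ if it has a node within distance 1 of $R$. A *gap* of $R$ is a maximal interval of rungs disjoint from $R$, in a ladder that touches $R$. There are $O(|R|)$ gaps. A *flip* of $R$ is a permutation of $V(U)\setminus R$ that exchanges the side nodes of all rungs in some gaps and fixes all other nodes.

A node is *close to* $v$ if it is within distance 4 of $v$, or within distance 4 of the first or last rung of a ladder touching $\{v\}$. Only $O(1)$ nodes are close to a given node. A set $R\supseteq Z$ is *anchored* if each of its nodes is reached from $Z$ by a sequence of nodes of $R$, each close to the previous one.

**Lemma 7.** *Suppose that there is an acyclic match of cost $k$. Then there are an acyclic match of cost at most $k$ and an anchored set $R^*$ of $O(k+\omega)$ internal nodes, such that all nodes outside $R^*$ are clean and are matched according to a flip of $R^*$.*

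*Proof.* Let $M$ be the quotient of the given match, and write $[v]$ for the node of $M$ representing $v\in V_1$. Let $R$ be the largest anchored set of disturbed nodes, and let $R'$ consist of the other disturbed nodes. By maximality,

> (B) every node close to a node of $R$ is in $R$ or is steady.

In particular, each class and each rung lies within $R$, within $R'$, or among the steady nodes.

Corresponding classes lie in the same one of these three sets. Indeed, after deleting the steady nodes, the match pairs each component $K_1$ of what remains of $\mathcal N_1$ with a component $K_2$ of what remains of $\mathcal N_2$. Some steady node $u$ is adjacent to $K_1$, and then $\varphi(u)$ is adjacent to $K_2$. The distance from $u$ to $\varphi(u)$ is at most 2. So $K_1$ and $K_2$ are within distance 4, and (B) applies.

**The new match.** Keep the classes in $R$, along with their correspondence. All other nodes lie in $C$, and we make them singletons, with one exception below. We define an involution $\varphi'$ on these nodes, which is the identity outside the gaps of $R$.

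Consider a gap, with rungs renumbered $1,\dots,m$. Each of its two end rungs is next to a rung in $R$ or is an end rung of the ladder. By (B), both are steady.

- If they have the same state, then $\varphi'$ gives this state to the whole gap.
- Otherwise, call the gap *twisted*. Lemma 6 gives $m\ge3$. Rung 1 keeps its state, and rungs $3,\dots,m$ get the state of rung $m$. We merge $\{a_2,b_2,r_2\}$ into one class in both networks, and $\varphi'$ fixes these three nodes.

For $v\notin R$, we pair the class of $v$ in $\mathcal N_1$ with the class of $\varphi'(v)$ in $\mathcal N_2$. Note that $\varphi'=\varphi$ on the end rungs of gaps, and on all steady nodes that are not side nodes.

**The quotients are isomorphic.** We check that every edge between distinct new classes, in either network, has a counterpart in the other. Edges inside $R$ keep their counterparts.

Consider an edge between $R$ and a node $w\notin R$, which is steady by (B). If $w$ is a side node, then it lies in a gap. It must lie in an end rung, since by (A) all other side nodes of a gap have their neighbors inside the gap. So in every case $\varphi'(w)=\varphi(w)$, and the old counterpart remains valid.

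An edge with both ends outside $R$ belongs to both networks. If $\varphi'$ fixes both ends, it is its own counterpart. If both ends lie in one gap, it has a counterpart by construction. Otherwise, it joins a side node $u$ of a crossed end rung of a gap to a node $w$ outside the gap. As $w\notin R$, the edge leaves the ladder at one of its ends. So $w$ is steady by (B), and it is not a side node by Lemma 6. Thus $\varphi'$ and $\varphi$ agree on $u$ and $w$, and the old counterpart again remains valid.

**The cost does not increase.** Choose a spanning tree of every old class. The cost of a class is the number of edges in its tree. We claim that, for each twisted gap, the trees in $\mathcal N_1$ use an edge $a_i\to r_i$ of the gap.

Suppose not. The nodes $a_1$ and $a_m$ are clean, so the classes of $a_1,\dots,a_m$ contain no other nodes. For $i>1$, the only parent of $a_i$ is $a_{i-1}$. Hence every directed walk in $M$ from $[b_1]$ to $[a_m]$ passes through $[a_1]$. However, rungs $1$ and $m$ have different states. So in $\mathcal N_2$, the side of the gap that ends at $\varphi(a_m)$ starts at $\varphi(b_1)$ and avoids $\varphi(a_1)$. Its image in $M$ is a walk from $[b_1]$ to $[a_m]$ avoiding $[a_1]$, a contradiction.

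The same argument applies to the other side and, by (A), to $\mathcal N_2$. Each twisted gap therefore accounts for four edges in the trees of classes in $R'$, and different gaps account for different edges. The new match dissolves these classes and pays exactly 4 per twisted gap.

**The new quotient is acyclic.** Number the nodes of $M$ by integers in topological order, and give each $v\in V_1$ the number $\tau(v)$ of $[v]$. For a twisted gap, put $T=\max(\tau(a_1),\tau(b_1))$.

In $M$, both $[a_1]$ and $[b_1]$ reach both $[a_m]$ and $[b_m]$, using the sides in $\mathcal N_1$ for one pairing and those in $\mathcal N_2$ for the other. They also reach every $[r_i]$. As $a_1$ and $b_1$ are clean, the nodes $a_m$, $b_m$ and $r_i$ all have numbers at least $T+1$. For every twisted gap, reset
$$\tau(a_i)=\tau(b_i)=T+\frac im\quad(1<i<m),\qquad \tau(r_2)=T+\frac2m .$$
The child of $r_2$ is not renumbered, because renumbered nodes have only side nodes as parents. Its number is thus still at least $T+1$.

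Now $\tau$ is constant on each new class and non-decreasing along edges. It increases strictly along every edge between distinct new classes that has a renumbered end. So an edge between distinct new classes along which $\tau$ is constant lies in a dissolved old class, and joins two singletons. A directed cycle of the new quotient could only use such edges. It would then be a cycle of $\mathcal N_1$, which is impossible.

**The set $R^*$.** Add the merged rungs to $R$. Each of them is within distance 3 of $R$, or within distance 2 of the first rung of a ladder touching $R$. So the resulting set $R^*$ is anchored. Its size is $O(k+\omega)$, by Proposition 5 and because there are at most $k/4$ twisted gaps. Outside $R^*$, all nodes are clean and $\varphi'$ is a flip of $R^*$. $\square$

**Theorem 8.** *Given binary networks $\mathcal N_1,\mathcal N_2$ and an integer $k$, one can decide whether $\delta_{\mathrm{MCC}}(\mathcal N_1,\mathcal N_2)\le k$ in time $2^{O(k+\omega)}n^{O(1)}$, where $\omega$ is the number of omnians of $\mathcal N_1$. A maximum common contraction can be found in time $2^{O(\delta_{\mathrm{MCC}}+\omega)}n^{O(1)}$.*

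*Proof.* Compute the alignment. Let $s=O(k+\omega)$ be the size bound of Lemma 7, and reject if $|Z|>s$.

Enumerate the anchored sets $R$ of at most $s$ internal nodes. To do so, start from $Z$ and repeatedly branch on whether to include an undecided node that is close to an included one. A branch makes $O(s)$ decisions, so there are $2^{O(s)}$ sets. For each $R$, try all $2^{O(s)}$ flips, and all $2^{O(s)}$ choices of edges of $\mathcal N_1$ and $\mathcal N_2$ inside $R$ to be contracted.

For each choice, check that the cost is at most $k$, that the quotients are acyclic, and that the flip preserves the edges outside $R$. It remains to decide whether the flip extends to an isomorphism of the quotients. Color each class inside $R$ by its sets of parents and children outside $R$, applying the flip to these sets in $\mathcal N_1$. We then need an isomorphism test for colored digraphs with at most $s$ nodes. This reduces in polynomial time to graph isomorphism, which takes quasi-polynomial time [3], and so $2^{O(s)}$ time.

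Any accepted choice is an acyclic match of cost at most $k$. By Lemma 7, some choice is accepted whenever such a match exists. Trying $k=0,1,2,\dots$ yields a maximum common contraction. $\square$

## 6 Approximating the contraction-expansion distance

In this section, $\mathcal N_1$ is tree-child and $\mathcal N_2$ is any binary network. We first find a match of cost $O(\delta^*)$, possibly with cycles. We then turn it into a sequence of operations in which every intermediate graph is a network.

### 6.1 Finding a cheap match

Let $h$ be the largest distance from a node of $\mathcal N_1$ to its nearest leaf.

**Lemma 9.** *If $e$ edges leave a set $S$ of internal nodes of $\mathcal N_1$, then $|S|\le3e$. Consequently, $h=O(\log n)$.*

*Proof.* Let $S$ contain $t$ tree nodes and $q$ reticulations. Each reticulation has a path to a leaf inside its tree component. These paths are disjoint, so $q\le e$. Counting the edges inside $S$ by their tails and by their heads gives $2t+q-e\le t+2q$. Hence $t\le2e$.

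Each node receives at most two edges. So a ball containing no leaf grows by a factor of at least $7/6$ when its radius increases by one. $\square$

We use the Steiner Forest algorithm of [1, 9]. Given a graph and several sets of terminals, it finds in polynomial time an edge set connecting each of these sets, of at most twice the minimum size.

**Proposition 10.** *A match of cost $O(\delta^*)$ can be computed in polynomial time.*

*Proof.* Put $k=\delta^*$ and compute the alignment, so that $|Z|=O(k)$. Attach an auxiliary leaf to the root of both networks, and add it to $C$. Property (A) still holds, and every match extends to this leaf.

Let $S$ be the union of the components of the common digraph on $C$ that contain no leaf. All edges of $\mathcal N_1$ leaving $S$ enter $Z$, so $|S|=O(k)$ by Lemma 9. Put $C'=C\setminus S$ and $Z_i=V_i\setminus C'$.

For each component $K$ of $\mathcal N_2[Z_2]$, we require its neighbors, which lie in $C'$, to be connected in $\mathcal N_1$. Let $F_1$ be a 2-approximate Steiner forest in $\mathcal N_1$ for these requirements. Define $F_2$ symmetrically.

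**The forests have $O(k)$ edges.** Fix a match of cost $k$, and let $R$ consist of $S$ and the disturbed nodes. The set $A$ of nodes within distance 3 of $R$ in $U$ has size $O(k)$. We show that $\mathcal N_1[A\cap V_1]$ meets all requirements. The case of $\mathcal N_2$ is symmetric.

Let $v$ and $w$ be neighbors of $K$. In the common digraph on $C'$, follow a shortest path from $v$ to a steady node $v^*$. Such a path exists, because the component of $v$ has a leaf. Define $w^*$ likewise. These two paths and $K$ give a walk in $\mathcal N_2$ from $v^*$ to $w^*$ with all inner nodes in $R$. Both $v^*$ and $w^*$ are adjacent to $R$.

The classes of $\mathcal N_1$ corresponding to the nodes of this walk have a connected union, which contains $\varphi(v^*)$ and $\varphi(w^*)$. Each of these classes consists of disturbed nodes, or is $\{\varphi(u)\}$ for a steady node $u$ of the walk. So the union lies in $A$. Next, $\varphi(v^*)$ equals $v^*$ or is joined to it through their rung, and the path from $v^*$ to $v$ belongs to both networks. The same holds for $w$. Thus $v$ and $w$ are connected in $\mathcal N_1[A\cap V_1]$.

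**The forests give a match.** Glue the networks along $C'$ only. Select the edges of $F_1\cup F_2$ and all edges incident with $Z_1\cup Z_2$, which makes $O(k)$ edges. For each component $P$ of the spanning subgraph with these edges, pair $P\cap V_1$ with $P\cap V_2$.

Every node of $P\cap Z_i$ is joined to $P\cap C'$ by selected edges of $\mathcal N_i$. So both sets are non-empty. In a path of selected edges between two nodes of $P\cap C'$, each passage through $Z_2$ can be replaced by a path of $F_1$. Hence $P\cap V_1$ is connected in $\mathcal N_1$, and symmetrically for $P\cap V_2$. Edges between distinct components have both ends in $C'$, so the quotients coincide.

Finally, the parents of a leaf in the two networks are either the same node or are both joined to it by selected edges. They therefore lie in the same component. We may thus move each leaf to a class of its own, preserving connectivity and the equality of the quotients. The auxiliary leaf shows that the classes of the roots correspond, and we discard it. $\square$

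### 6.2 From a match to admissible operations

**Lemma 11.** *Let $\mathcal N$ and $\mathcal N'$ be networks on $X$, of any degree. Suppose that $\mathcal N'$ is obtained from $\mathcal N$ by adding an edge $u\to v$ whose ends have a common neighbor $w$. Then two admissible operations turn either network into the other.*

*Proof.* None of $u,v,w$ is a leaf, and acyclicity excludes $v\to w\to u$. Expand $w$ into itself and a new node $s$. The node $w$ keeps all its edges, and $s$ is joined to $u$ and $v$ in the same way as $w$. The new edge is $w\to s$ if $w$ is a parent of both, and $s\to w$ otherwise. The result is a network, since $s$ has a parent and a child and can be placed next to $w$ in a topological order.

If $u$ and $v$ are both parents of $w$, contract $v\to s$. Otherwise, contract the edge between $u$ and $s$. In each case we obtain $\mathcal N'$. Both operations can be reversed. $\square$

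**Proposition 12.** *Suppose that in a match of cost $k$, each active class contains the parent of a leaf. Then one can compute in polynomial time $O(k)$ admissible operations turning $\mathcal N_1$ into $\mathcal N_2$.*

*Proof.* We give corresponding classes the same name. For each active class $W$, choose a leaf $\ell_W$ whose parent is in $W$. By the match, this holds in both networks at once.

**Reducing each active class to two nodes.** Apply the following steps to $\mathcal N_i$, for $i=1,2$. Fix a topological order, and let $t_W$ be the first node of each class $W$. Complete each step for all active classes before starting the next.

1. Expand the parent of $\ell_W$ to create a new node $b_W$ whose only child is $\ell_W$.
2. Add edges to $b_W$ from all nodes of $W$, following a spanning tree of $W$. Then add edges to $b_W$ from all parents of nodes of $W$.
3. For each $v\in W\setminus\{t_W\}$, add the edge $t_W\to v$ if it is absent. Then delete all other edges entering $v$.
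4. Contract all edges $t_W\to v$ with $v\in W\setminus\{t_W\}$.

Each edge added or deleted in Steps 2 and 3 lies in a triangle; in Step 3, its third node is $b_W$. The topological order remains valid once the nodes $b_W$ and the leaves are placed last. The tail of a deleted edge keeps the child $b_W$, and its head keeps the parent $t_W$. So Lemma 11 applies to every change. Step 4 is admissible because each contracted edge is the only one entering its head. In total, we use $O(k)$ operations. Call the result $\widetilde{\mathcal N}_i$.

Its nodes are the $t_P$ for all classes $P$, and the $b_Q$ for active classes $Q$. Its edges are as follows.

- For each active $Q$, there are edges $t_Q\to b_Q$ and $b_Q\to\ell_Q$.
- Every other edge $P\to Q$ of the quotient gives $t_P\to b_Q$ if $Q$ is active, and $t_P\to t_Q$ otherwise. Here the edges entering the chosen leaves are omitted.
- For each active $Q$, there is a *supply edge* $t_P\to t_Q$ for each class $P$ containing a parent of the first node of $Q$ in $\mathcal N_i$.

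Only the supply edges depend on $i$. There are $O(k)$ of them, and each lies in a triangle with $b_Q$. The two networks have the same root.

**Exchanging the supply edges.** Start from $\widetilde{\mathcal N}_1$, and process the nodes $t_Q$ in a topological order of $\widetilde{\mathcal N}_2$. For each, first add its missing supply edges from $\widetilde{\mathcal N}_2$, and then delete those absent from $\widetilde{\mathcal N}_2$. No new source or sink appears.

At any time, the nodes preceding $t_Q$ in this order have exactly their parents from $\widetilde{\mathcal N}_2$. So no cycle contains them. All edges between the remaining nodes belong to $\widetilde{\mathcal N}_1$, so there is no cycle at all. By Lemma 11, we reach $\widetilde{\mathcal N}_2$ in $O(k)$ operations. We finish by reversing the operations that led from $\mathcal N_2$ to $\widetilde{\mathcal N}_2$. $\square$

**Theorem 13.** *Let $\mathcal N_1$ be a binary tree-child network and $\mathcal N_2$ any binary network on the same leaves. In polynomial time, one can compute a sequence of admissible contractions and expansions from $\mathcal N_1$ to $\mathcal N_2$ of length*
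$$O(h)\cdot d_{\mathrm{CE}}(\mathcal N_1,\mathcal N_2)=O(\log n)\cdot d_{\mathrm{CE}}(\mathcal N_1,\mathcal N_2).$$

*Proof.* Take the match of Proposition 10, which has $O(\delta^*)$ active pairs. For each, choose a shortest path in the quotient to the parent of a leaf. It has at most $h$ edges. Merge the classes along all these paths, in both networks. The new match has cost $O(h\delta^*)$ and satisfies the hypothesis of Proposition 12. We conclude by Proposition 1 and Lemma 9. $\square$

## 7 Conclusion and discussion

On binary networks, the maximum common contraction problem is solvable in single-exponential time in the number of contractions plus the number of omnians of one network. Under standard assumptions, neither parameter suffices alone, and bounding treewidth or scanwidth does not give a polynomial-time algorithm. When one network is tree-child, the metric $d_{\mathrm{CE}}$ can be approximated within a logarithmic factor. The factor becomes constant when, in addition, all nodes of that network are at bounded distance from a leaf.

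Several questions remain. Our exact algorithm does not extend directly to $d_{\mathrm{CE}}$, because a shortest sequence may edit a region shared by both networks just to avoid a temporary cycle. We do not know whether $d_{\mathrm{CE}}$ is fixed-parameter tractable on tree-child networks, or whether the factor $O(\log n)$ can always be made constant. It is also natural to ask whether Theorem 8 extends to orchard or reticulation-visible networks with many omnians, or to tree-child networks of larger bounded degree. In these classes, ladders are no longer the only source of ambiguity. Finally, we have not optimized any constants, and a practical implementation would need tighter ones.
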